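\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\bbb}{\mathtt{b}}
\newcommand{\ccc}{\mathtt{c}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\barf}{\overline{f}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
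\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\diam}{diam}

\title[The spectrum of the pointwise Assouad dimension]{A short proof of the multifractal formula for the pointwise Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anttila and Suomala found the Hausdorff dimension of the level sets of the pointwise Assouad dimension for all self-similar measures with the open set condition. We give a short, self-contained proof of their theorem. Finite values above the maximal local dimension are ruled out by a self-improving inequality, and the level sets are shown to be large by a sequence of independent random choices.
\end{abstract}

\maketitle

\section{Introduction}
Many covering and differentiation arguments depend on knowing that a ball does not gain too much mass when it is enlarged, see \cite{Heinonen}. A measure $\mu$ with support $X$ is called \emph{doubling at $x\in X$} if
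\[
\sup_{r>0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty,
\]
and \emph{doubling} if the bound is uniform in $x$. Let $D(\mu)$ be the set of points at which $\mu$ is doubling. A self-similar measure with the open set condition (OSC) need not be doubling, because neighbouring pieces of the same size may have very different masses \cite{Yung}. For such measures, Anttila and Suomala determined the size of $D(\mu)$.

\begin{theorem}[{\cite[Theorem 1.1]{AS}}]\label{thm:doubling}
Let $\mu$ be a self-similar measure with the OSC and support $X$, and let $s=\dimh X$. If $\mu$ is not doubling, then $\dimh D(\mu)=s$ and $\HH^s(D(\mu))=0$.
\end{theorem}

Behind this lies a finer result about doubling exponents. Call $t>0$ \emph{admissible at $x\in X$} if there is a constant $C$ such that
\begin{equation}\label{eq:adm}
\mu(B(x,R))\le C\Big(\frac Rr\Big)^t\mu(B(x,r))\qquad\text{for all }0<r\le R.
\end{equation}
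The \emph{pointwise Assouad dimension} $\dima(\mu,x)$, introduced in \cite{Anttila}, is the infimum of the admissible exponents, with $\inf\emptyset=\infty$. Requiring the same $C$ for all $x\in X$ defines the \emph{Assouad dimension} $\dima\mu$, so $\dima(\mu,x)\le\dima\mu$. These two numbers are finite exactly when $\mu$ is doubling at $x$ and doubling, respectively. Put
\[
D^\A_\alpha=\{x\in X\colon\dima(\mu,x)=\alpha\},\qquad
U^\A_\alpha=\{x\in X\colon\dima(\mu,x)\le\alpha\}.
\]

For the ordinary local dimension, the corresponding problem is classical \cite{CM,AP}. If $\mu$ has weights $p_i$ and contraction ratios $r_i$, the local dimensions fill the interval between
\[
\amin=\min_i\frac{\log p_i}{\log r_i}\qquad\text{and}\qquad\amax=\max_i\frac{\log p_i}{\log r_i},
\]
and the level set of $\alpha\in[\amin,\amax]$ has Hausdorff dimension
\[
f(\alpha)=\inf_{q\in\R}\,(\alpha q+\tau(q)),\qquad\text{where}\quad\sum_ip_i^qr_i^{\tau(q)}=1.
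\]
Write $\barf(\alpha)=\max_{\beta\le\alpha}f(\beta)$. The purpose of this note is to give a simpler proof of the main theorem of \cite{AS}.

\begin{theorem}[{\cite[Theorem 1.2]{AS}}]\label{thm:main}
Let $\mu$ be a self-similar measure with the OSC and support $X$. Then
\begin{enumerate}
\item $\dimh D^\A_\alpha=\dimh U^\A_\alpha=\barf(\alpha)$ for every $\alpha\in[\amin,\amax)$,
\item $\dimh D^\A_{\dima\mu}=\dimh U^\A_{\dima\mu}=\dimh X$,
\item $D^\A_\alpha=\emptyset$ for every $\alpha\notin[\amin,\amax]\cup\{\dima\mu\}$.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{AS}, whose arXiv version we use for comparison and numbering. Each of its three parts becomes shorter.

For (1), Anttila and Suomala use the method of types, insert longer and longer pieces of a fixed word at sparse positions, and apply a dimension formula for Moran sets. We instead allow the fixed word to be followed at \emph{every} position and choose the blocks independently. Long pieces of it then appear by chance, and the dimension estimate is immediate. For (2), they combine a theorem from \cite{Anttila} in the doubling case with Yung's criterion \cite{Yung} in the non-doubling case. Here one inequality covers both. For (3), they prove a two-case geometric lemma with inductively chosen scales and iterate it along a chain of radii. We apply the pigeonhole principle once, to show that any admissible exponent above $\amax$ can be lowered by a definite amount.

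Several ideas are retained from \cite{AS}: separating cylinders by appending a fixed word (Lemma 4.1 there), working with blocks whose exponent is at most $\alpha$ (Section 3), producing the exponent $\alpha$ by a greedy rule (Lemma 3.9), and playing the bounded number of nearby cylinders against widely separated scales (Lemma 4.6). Words containing every finite word are used as in \cite{Anttila}, and Lemma \ref{lem:blocks} below is the usual change of measure from Cram\'er's theorem \cite[Section 2.2]{DZ}. No result of \cite{Anttila,AS,Yung} is assumed, nor is the classical multifractal formalism. Beyond textbook facts, we need only Schief's theorem \cite{Schief} that the open set in the OSC may be chosen to meet $X$.

The note is organised as follows. Section \ref{sec:prelim} fixes the notation. Section \ref{sec:symbolic} contains the random construction, and in Section \ref{sec:geometric} we estimate the measures of balls and prove Theorems \ref{thm:doubling} and \ref{thm:main}.

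\section{Preliminaries}\label{sec:prelim}
All balls are closed. We write $A\lesssim B$ if $A\le CB$, where $C$ does not depend on the radii, words or indices that are being varied, and $A\approx B$ if $A\lesssim B\lesssim A$.

\subsection{Self-similar sets and measures}
Let $\Lambda=\{1,\ldots,m\}$ with $m\ge2$. Fix similarities $\varphi_i$ of $\R^d$ with ratios $r_i\in(0,1)$ and weights $p_i>0$ with sum one, where $i\in\Lambda$, and let $r_{\min}=\min_ir_i$. The self-similar set and measure are the non-empty compact set $X$ and the Borel probability measure $\mu$ determined by
\[
X=\bigcup_{i\in\Lambda}\varphi_i(X),\qquad\mu=\sum_{i\in\Lambda}p_i\,\mu\circ\varphi_i^{-1}.
\]
We assume the OSC: for some non-empty bounded open set $U$, the sets $\varphi_i(U)$ are disjoint subsets of $U$. Then $X\subset\overline U$, and $s=\dimh X$ satisfies $\sum_ir_i^s=1$, see \cite{Hutchinson}. By \cite{Schief} we may take $U\cap X\ne\emptyset$. We normalise $\diam X=1$. Thus $\mu(B(x,R))=1$ for $x\in X$ and $R\ge1$, and it suffices to check \eqref{eq:adm} for $R\le1$.

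\subsection{Words and cylinders}
Let $\Sigma=\Lambda^\N$ and $\Sigma_n=\Lambda^n$. For a finite word $\aaa=i_1\cdots i_n$, let $r_\aaa$ and $p_\aaa$ be the products of the corresponding ratios and weights, let $\varphi_\aaa=\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}$ and $X_\aaa=\varphi_\aaa(X)$, and let $[\aaa]\subset\Sigma$ be the set of words beginning with $\aaa$. The empty word is allowed. Note that
\[
\diam X_\aaa=r_\aaa\qquad\text{and}\qquad r_\aaa^{\amax}\le p_\aaa\le r_\aaa^{\amin}.
\]
The coding map $\pi\colon\Sigma\to X$ sends $[\aaa]$ onto $X_\aaa$, and $\mu$ is the image of the Bernoulli measure which gives mass $p_\aaa$ to $[\aaa]$.

For $0<r\le1$, let $\Sigma(r)$ consist of the words $\aaa$ with $r_\aaa\le r$ such that no proper prefix of $\aaa$ has this property. Their cylinders partition $\Sigma$, and $r_{\min}r<r_\aaa\le r$ for $\aaa\in\Sigma(r)$. For every Borel set $E$, and for $\Delta=\Sigma_n$ or $\Delta=\Sigma(r)$, we have
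\begin{equation}\label{eq:basic}
\mu(\varphi_\aaa(E))\ge p_\aaa\,\mu(E)\qquad\text{and}\qquad\mu(E)\le\sum_{\aaa\in\Delta,\ X_\aaa\cap E\ne\emptyset}p_\aaa.
\end{equation}
In particular, $\mu(B(x,r))\ge p_\aaa$ whenever $x\in X_\aaa$ and $r_\aaa\le r$.

Let $\Sigma(x,r)=\{\aaa\in\Sigma(r)\colon X_\aaa\cap B(x,r)\ne\emptyset\}$. The sets $\varphi_\aaa(U)$ with $\aaa\in\Sigma(x,r)$ are disjoint, each contains a ball of radius $\gtrsim r$, and all lie within distance $\lesssim r$ of $x$. Comparing volumes gives an integer $M$ with $\#\Sigma(x,r)\le M$ for all $x\in X$ and $0<r\le1$. Hence
\begin{equation}\label{eq:ball}
\mu(B(x,r))\le M\max_{\aaa\in\Sigma(x,r)}p_\aaa\le Mr^{\amin}.
\end{equation}

\subsection{The Legendre transform}\label{sec:legendre}
The function $\tau$ is smooth and convex, see \cite[Chapter 11]{Falconer}, and $\tau(0)=s$. The number
\[
\alpha_0=-\tau'(0)=\frac{\sum_ir_i^s\log p_i}{\sum_ir_i^s\log r_i}
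\]
lies in $(\amin,\amax)$ unless $\amin=\amax$. For $\alpha\in[\amin,\amax]$ we have
\begin{equation}\label{eq:barf}
\barf(\alpha)=\inf_{q\ge0}\,(\alpha q+\tau(q)).
\end{equation}
Indeed, the right-hand side is non-decreasing in $\alpha$. By convexity, it equals $f(\alpha)$ when $\alpha\le\alpha_0$, and $s=f(\alpha_0)=\max f$ when $\alpha\ge\alpha_0$. Also $\barf(\alpha)\ge0$, since a letter with $p_i\ge r_i^\alpha$ gives $r_i^{\alpha q+\tau(q)}\le p_i^qr_i^{\tau(q)}\le1$ for all $q\ge0$.

\section{Random constructions in the symbolic space}\label{sec:symbolic}

\subsection{Independent blocks}
All our lower bounds for the Hausdorff dimension come from the following lemma.

\begin{lemma}\label{lem:frostman}
Let $t\ge0$ and $N\in\N$, and let $\Gamma_1,\Gamma_2,\ldots\subset\Sigma_N$ satisfy $\sum_{\aaa\in\Gamma_j}r_\aaa^t\ge1$ for all $j$. Form a random word $\iii=\aaa_1\aaa_2\cdots$ by choosing the blocks $\aaa_j\in\Gamma_j$ independently, with probabilities proportional to $r_{\aaa_j}^t$. If $E\subset X$ contains $\pi(\iii)$ almost surely, then $\dimh E\ge t$.
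\end{lemma}
\begin{proof}
Each block $\aaa$ is chosen with probability at most $r_\aaa^t$. Dropping an incomplete last block, we get $\PP(\iii\in[\aaa])\le r_{\min}^{-Nt}r_\aaa^t$ for every finite word $\aaa$. Summing over $\aaa\in\Sigma(x,r)$ gives $\PP(\pi(\iii)\in B(x,r))\le Mr_{\min}^{-Nt}r^t$ for $x\in X$ and $r\le1$, and the mass distribution principle applies.
\end{proof}

\subsection{Words with a prescribed exponent}
Fix $\alpha\in(\amin,\amax)$, a number $0\le t<\barf(\alpha)$, and a finite word $\kkk$. Define $h$ on finite words by
\[
p_\aaa=r_\aaa^\alpha\,e^{h(\aaa)}.
\]
Then $h$ is additive under concatenation and takes both signs on $\Lambda$.

\begin{lemma}\label{lem:blocks}
For all large $n$, the set $\Gamma=\{\aaa\kkk\colon\aaa\in\Sigma_n,\ h(\aaa\kkk)\ge0\}$ satisfies $\sum_{\bbb\in\Gamma}r_\bbb^t\ge1$.
\end{lemma}
\begin{proof}
For $q\ge0$ we have $t-\alpha q<\tau(q)$ by \eqref{eq:barf}, so
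\[
Z(q):=\sum_{i\in\Lambda}r_i^te^{qh(i)}=\sum_{i\in\Lambda}p_i^qr_i^{t-\alpha q}>1.
\]
As $Z(q)\to\infty$ when $q\to\infty$, we may fix a point $q$ at which $Z$ attains its minimum on $[0,\infty)$. Then $Z'(q)\ge0$ and $qZ'(q)=0$.

Choose the letters of $\aaa\in\Sigma_n$ independently with probabilities $w_i=r_i^te^{qh(i)}/Z(q)$. For a single letter, $h$ has mean $Z'(q)/Z(q)\ge0$ and positive variance, and $qh$ has mean zero. By the central limit theorem, $h(\aaa)\ge-h(\kkk)$ with probability at least $\frac12-o(1)$. By the law of large numbers, $e^{qh(\aaa)}\le Z(q)^{n/2}$ with probability $1-o(1)$. So for large $n$ both hold with probability at least $\frac13$. When they do, $\aaa\kkk\in\Gamma$ and
\[
r_\aaa^t=w_\aaa Z(q)^ne^{-qh(\aaa)}\ge w_\aaa Z(q)^{n/2},
\]
where $w_\aaa$ is the probability of $\aaa$. Hence $\sum_{\bbb\in\Gamma}r_\bbb^t\ge\frac13r_\kkk^tZ(q)^{n/2}$, which tends to infinity.
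\end{proof}

Concatenations of blocks from $\Gamma$ have exponent at most $\alpha$. One additional block is enough to make the exponent exactly $\alpha$.

\begin{proposition}\label{prop:random}
There are sets $\Gamma_j$ as in Lemma \ref{lem:frostman}, consisting of words that end in $\kkk$, and a constant $K$, such that almost surely
\begin{enumerate}
\item[(a)] $h(\aaa_{i+1}\cdots\aaa_j)\ge-K$ for all $0\le i\le j$,
\item[(b)] $h(\aaa_{i+1}\cdots\aaa_j)\le K$ for some pairs $i<j$ with $j-i$ arbitrarily large.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $n$ so large that Lemma \ref{lem:blocks} applies and some word $\bbb\in\Sigma_n\kkk$ has $h(\bbb)<0$. For the latter, repeat a letter on which $h$ is negative. Let $\ccc$ minimise $h$ on $\Gamma$, and define recursively
\[
\uuu_j=\begin{cases}\bbb&\text{if }h(\uuu_1\cdots\uuu_{j-1})\ge0,\\ \ccc&\text{otherwise.}\end{cases}
\]
By induction $h(\uuu_1\cdots\uuu_j)\in[h(\bbb),h(\ccc)]$ for all $j\ge0$. With $K=h(\ccc)-h(\bbb)$, it follows that
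\[
|h(\uuu_{i+1}\cdots\uuu_j)|\le K\qquad\text{for all }0\le i\le j.
\]

Set $\Gamma_j=\Gamma\cup\{\uuu_j\}$. Every $\aaa_j\in\Gamma_j$ satisfies $h(\aaa_j)\ge h(\uuu_j)$, which gives (a). The events $\{\aaa_j=\uuu_j\}$ are independent, and their probabilities take at most two values, both positive. Almost surely, therefore, they occur for arbitrarily many consecutive $j$, which gives (b).
\end{proof}

\section{Level sets for self-similar measures}\label{sec:geometric}
Fix $z\in U\cap X$, and let $\kkk$ be a prefix of a coding of $z$ so long that $B(z,2r_\kkk)\subset U$. At the end of each occurrence of $\kkk$ in a coding, the measure of a ball can be read off symbolically.

\begin{lemma}\label{lem:marker}
If $\aaa$ is a finite word and $x\in X_{\aaa\kkk}$, then $p_{\aaa\kkk}\le\mu(B(x,r_{\aaa\kkk}))\le p_\aaa$.
\end{lemma}
\begin{proof}
The ball contains $X_{\aaa\kkk}$ and is contained in $\varphi_\aaa(B(z,2r_\kkk))\subset\varphi_\aaa(U)$. The open set $\varphi_\aaa(U)$ misses $X_\bbb\subset\varphi_\bbb(\overline U)$ for every other word $\bbb$ of the same length as $\aaa$. Now use \eqref{eq:basic}.
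\end{proof}

We first identify the typical value of the pointwise Assouad dimension. Let $\NN\subset\Sigma$ be the set of words in which every finite word occurs. It has full measure for every Bernoulli measure with positive weights.

\begin{proposition}\label{prop:typical}
If $x=\pi(\iii)$ with $\iii\in\NN$, then $\dima(\mu,x)=\dima\mu$.
\end{proposition}
\begin{proof}
Suppose that \eqref{eq:adm} holds at $x$, and let $y\in X$ and $0<r\le R\le1$. Choose $\aaa\in\Sigma(r)$ with $y\in X_\aaa$, and then $\ccc$ such that $\ccc\aaa\kkk$ is a prefix of $\iii$. Both $x$ and $\varphi_\ccc(y)$ lie in $X_{\ccc\aaa}$, so $\varphi_\ccc(B(y,R))\subset B(x,2r_\ccc R)$. By \eqref{eq:basic}, \eqref{eq:adm} and Lemma \ref{lem:marker},
\[
p_\ccc\,\mu(B(y,R))\le\mu(B(x,2r_\ccc R))\le C\Big(\frac{2R}{r_\aaa r_\kkk}\Big)^t\mu(B(x,r_{\ccc\aaa\kkk}))\le C\Big(\frac{2R}{r_\aaa r_\kkk}\Big)^tp_\ccc p_\aaa.
\]
Since $p_\aaa\le\mu(B(y,r))$ and $r_\aaa\ge r_{\min}r$, the exponent $t$ is admissible at $y$ with a constant independent of $y$. Thus $\dima\mu\le\dima(\mu,x)$, and the reverse inequality always holds.
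\end{proof}

Next we determine which values can occur at all.

\begin{proposition}\label{prop:gap}
For every $x\in X$, we have $\dima(\mu,x)\in[\amin,\amax]\cup\{\infty\}$.
\end{proposition}
\begin{proof}
Let $t$ be admissible at $x$. Taking $R=1$ in \eqref{eq:adm} and using \eqref{eq:ball}, we get $r^t\lesssim\mu(B(x,r))\lesssim r^{\amin}$ for all $r\le1$. Hence $t\ge\amin$.

Now suppose that $t>\amax$, and put $\theta=(t-\amax)/(2t)\in(0,1)$. We claim that
\begin{equation}\label{eq:improve}
t(1-\theta^M)\text{ is also admissible at }x.
\end{equation}
This will finish the proof. Indeed, if $\beta=\dima(\mu,x)$ belonged to $(\amax,\infty)$, then letting $t\downarrow\beta$ in \eqref{eq:improve} would give
\[
\beta\le\beta\Big(1-\Big(\frac{\beta-\amax}{2\beta}\Big)^M\Big)<\beta.
\]

To prove the claim, let $0<r\le R\le1$ and $\lambda=R/r$. Consider the radii $\rho_j=R\lambda^{-\theta^j}$, which satisfy $r=\rho_0\le\rho_1\le\cdots\le\rho_M\le R$, and the families
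\[
\FF_j=\{\aaa\in\Sigma(R)\colon X_\aaa\cap B(x,\rho_j)\ne\emptyset\},\qquad 0\le j\le M.
\]
These are $M+1$ nested non-empty subsets of $\Sigma(x,R)$, which has at most $M$ elements. So $\FF_j=\FF_{j+1}$ for some $j<M$. Let $\aaa$ have the largest weight in this family. Since $\aaa\in\FF_j$, there is $\bbb\in\Sigma(\rho_j/R)$ such that $X_{\aaa\bbb}$ meets $B(x,\rho_j)$. This set has diameter at most $\rho_j$, so it lies in $B(x,2\rho_j)$. By \eqref{eq:basic},
\[
\mu(B(x,\rho_{j+1}))\le Mp_\aaa\qquad\text{and}\qquad\mu(B(x,2\rho_j))\ge p_\aaa p_\bbb\ge p_\aaa\Big(\frac{r_{\min}\rho_j}{R}\Big)^{\amax}.
\]
Use these two estimates to pass from $\rho_{j+1}$ to $2\rho_j$, and use \eqref{eq:adm} to pass from $R$ to $\rho_{j+1}$ and from $2\rho_j$ to $r$. The result is
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\lesssim\Big(\frac R{\rho_{j+1}}\Big)^t\Big(\frac R{\rho_j}\Big)^{\amax}\Big(\frac{\rho_j}r\Big)^t
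=\lambda^{t\theta^{j+1}+\amax\theta^j+t(1-\theta^j)}.
\]
As $t-\amax=2t\theta$, the last exponent equals $t(1-\theta^{j+1})\le t(1-\theta^M)$. This proves \eqref{eq:improve}.
\end{proof}

We can now prove the two theorems, beginning with Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Claim (3) follows from Proposition \ref{prop:gap}, because the value $\infty$ can occur only if $\dima\mu=\infty$.

For (2), apply Lemma \ref{lem:frostman} with $\Gamma_j=\Lambda$ and $t=s$. The random word lies in $\NN$ almost surely, so Proposition \ref{prop:typical} gives $\dimh D^\A_{\dima\mu}\ge s$. Since $D^\A_{\dima\mu}\subset U^\A_{\dima\mu}=X$, the claim follows.

For (1), fix $\alpha\in[\amin,\amax)$. As $D^\A_\alpha\subset U^\A_\alpha$, it suffices to bound $\dimh U^\A_\alpha$ from above and $\dimh D^\A_\alpha$ from below.

\smallskip
\emph{Upper bound.} Let $\beta>\alpha$ and $q\ge0$. Taking $R=1$ in \eqref{eq:adm} shows that $U^\A_\alpha$ is covered by the sets
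\[
E_\ell=\{x\in X\colon\mu(B(x,r))\ge r^\beta/\ell\text{ for all }0<r\le1\},\qquad\ell\in\N.
\]
By \eqref{eq:ball}, each point of $E_\ell$ is within distance $r$ of some $X_\aaa$ with $\aaa\in\Sigma(r)$ and $p_\aaa\ge r^\beta/(\ell M)$. Since $\sum_{\aaa\in\Sigma(r)}p_\aaa^qr_\aaa^{\tau(q)}=1$ and $r_\aaa\approx r$, the number of such words is $\lesssim r^{-\beta q-\tau(q)}$. So $E_\ell$ has upper box dimension at most $\beta q+\tau(q)$, and therefore $\dimh U^\A_\alpha\le\beta q+\tau(q)$. Letting $\beta\downarrow\alpha$ and using \eqref{eq:barf}, we obtain $\dimh U^\A_\alpha\le\barf(\alpha)$.

\smallskip
\emph{Lower bound for $\alpha>\amin$.} Let $0\le t<\barf(\alpha)$, and let $\iii=\aaa_1\aaa_2\cdots$ be the random word of Proposition \ref{prop:random}. Write $x=\pi(\iii)$ and $\rho_j=r_{\aaa_1\cdots\aaa_j}$, with $\rho_0=1$. Every block ends in $\kkk$, so Lemma \ref{lem:marker} gives $\mu(B(x,\rho_j))\approx p_{\aaa_1\cdots\aaa_j}$. Hence
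\[
\frac{\mu(B(x,\rho_i))}{\mu(B(x,\rho_j))}\approx\Big(\frac{\rho_i}{\rho_j}\Big)^\alpha e^{-h(\aaa_{i+1}\cdots\aaa_j)}\qquad\text{for all }0\le i\le j.
\]
The ratios $\rho_j/\rho_{j+1}$ are bounded, so property (a) shows that $\alpha$ is admissible at $x$. By property (b), the left-hand side is $\gtrsim(\rho_i/\rho_j)^\alpha$ for pairs with $\rho_i/\rho_j$ arbitrarily large, so no smaller exponent is admissible. Thus $x\in D^\A_\alpha$ almost surely. Lemma \ref{lem:frostman} gives $\dimh D^\A_\alpha\ge t$, and we let $t\uparrow\barf(\alpha)$.

\smallskip
\emph{Lower bound for $\alpha=\amin$.} Let $t=\barf(\alpha)$ and $\Lambda_{\min}=\{i\in\Lambda\colon p_i=r_i^\alpha\}$. By \eqref{eq:barf}, we have $\sum_i(p_i/r_i^\alpha)^qr_i^t\ge1$ for all $q\ge0$. Since $p_i<r_i^\alpha$ outside $\Lambda_{\min}$, letting $q\to\infty$ gives $\sum_{i\in\Lambda_{\min}}r_i^t\ge1$. If $x$ has a coding in $\Lambda_{\min}^\N$, its prefix $\aaa\in\Sigma(r)$ gives $\mu(B(x,r))\ge p_\aaa=r_\aaa^\alpha\gtrsim r^\alpha$. Together with \eqref{eq:ball}, this shows that $\mu(B(x,r))\approx r^\alpha$ for $r\le1$, so $x\in D^\A_\alpha$. Lemma \ref{lem:frostman} with $\Gamma_j=\Lambda_{\min}$ now gives $\dimh D^\A_\alpha\ge t$.
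\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
If $\amin=\amax$, then $\mu(B(x,r))\approx r^{\amin}$ uniformly for $x\in X$ and $r\le1$, and $\mu$ is doubling. So $\amin<\alpha_0<\amax$, and $D(\mu)$ contains $D^\A_{\alpha_0}$, which has dimension $\barf(\alpha_0)=s$ by Theorem \ref{thm:main}.

Since $\dima\mu=\infty$, Proposition \ref{prop:typical} gives $D(\mu)\subset\pi(\Sigma\setminus\NN)$. The set $\Sigma\setminus\NN$ is null for the Bernoulli measure with weights $r_i^s$, so it can be covered by cylinders $[\aaa]$ with $\sum r_\aaa^s$ arbitrarily small. The corresponding sets $X_\aaa$ cover $D(\mu)$, whence $\HH^s(D(\mu))=0$.
\end{proof}

\begin{remark}
The upper bound was obtained by covering $U^\A_\alpha$ with countably many sets of controlled upper box dimension. Theorem \ref{thm:main} therefore also holds with packing dimension in place of Hausdorff dimension.
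\end{remark}

\begin{remark}
The proof never distinguishes doubling from non-doubling measures, and it recovers the formula $\dima\mu=\amax$ for doubling $\mu$ from \cite{Anttila}. Indeed, Propositions \ref{prop:typical} and \ref{prop:gap} give $\amin\le\dima\mu\le\amax$ in that case, and $D^\A_\alpha\ne\emptyset$ for all $\alpha\in[\alpha_0,\amax)$. For non-doubling measures, Theorem \ref{thm:main}(1) can fail at $\alpha=\amax$, see \cite[Remark 4.8]{AS}.
\end{remark}

\end{document}
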